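\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[totalwidth=450pt,totalheight=652pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\Dir}{\mathrm D}
\newcommand{\Neu}{\mathrm N}
\newcommand{\V}{\mathcal V}
\newcommand{\Sol}{\mathcal S}
\newcommand{\qf}[1]{\mathfrak{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\tr}{tr}
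\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Periodically perforated space]{Periodically perforated space:
almost as many spectral gaps as bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bethe--Sommerfeld conjecture predicts that a multidimensional
periodic operator has finitely many spectral gaps. We show that this
fails for the Dirichlet Laplacian on connected, fully periodic
domains of $\R^d$, for every $d\ge3$ and every lattice. In each
period cell we remove a sequence of disjoint balls converging to a
point. The balls lie arbitrarily close to that point and have
arbitrarily small total surface area. The number of gaps below $E$ is
then at least $E^{d/2}/(\log E)^2$ for all large $E$, whereas the
number of bands is $O(E^{d/2})$. The proof uses resonators which
lower the difference of the Neumann and Dirichlet counting functions
of the cell by one at a given energy.
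\end{abstract}

\maketitle

%-----------------------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------------------

The spectrum of a periodic elliptic operator is a union of bands.
According to the Bethe--Sommerfeld conjecture, only finitely many
gaps separate these bands once the dimension is at least two. For
Schr\"odinger operators with smooth potentials this is a theorem of
Parnovski~\cite{Par}. The same question arises when the periodic
structure is an array of hard obstacles. We answer it in the negative
in all dimensions $d\ge3$, and we determine the largest exponent with
which the number of gaps can grow.

\subsection{Main results}

Throughout the article, $d\ge3$.

\begin{definition}
Let $\Gamma\ne\{0\}$ be a discrete subgroup of $\R^d$. A
\emph{periodic domain with cell $Y$} is a connected,
$\Gamma$-invariant open set $X\subset\R^d$ together with a bounded
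connected Lipschitz domain $Y\subset X$ whose translates $Y+\gamma$,
$\gamma\in\Gamma$, are disjoint and cover $X$ up to a null set.
\end{definition}

Our main example is $X=\R^d$, with a lattice $\Gamma$ of full rank
and a parallelepiped $Y$. Layers and cylinders are covered as well.
We fix a point $p\in Y$.

\begin{definition}
A \emph{ball configuration} is a set $K\subset Y$ consisting of $p$
and of at most countably many disjoint closed balls in
$Y\setminus\{p\}$, such that each neighbourhood of $p$ contains all
but finitely many of the balls.
\end{definition}

A ball configuration is compact. Its balls form a locally finite
family in $Y\setminus\{p\}$, so a path can be diverted around each of
them. Hence $Y\setminus K$ and
\[
  \Omega:=X\setminus(K+\Gamma)
\]
are connected open sets. A \emph{gap} of $\Omega$ is a bounded
component of the complement in $\R$ of the spectrum of the Dirichlet
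Laplacian on $\Omega$. Let $G_\Omega(E)$ be the number of gaps
contained in $(0,E)$. It is at most the number of bands below $E$, so
that
\begin{equation}\label{eq:weyl}
  G_\Omega(E)=O(E^{d/2})
\end{equation}
by Weyl's law on $Y$ (see~\eqref{eq:bracket}).

\begin{theorem}\label{thm:main}
Let $X\subset\R^d$, $d\ge3$, be a periodic domain with cell $Y$, let
$p\in Y$ and $\eps>0$, and let $a_n\ge0$ satisfy $\sum_na_n<\infty$.
Then there is a ball configuration $K\subset B(p,\eps)$, with radii
$\rho_i$, such that
\begin{enumerate}
\item for all sufficiently large $n$, the interval $(2^n,2^{n+1})$
contains at least $a_n2^{nd/2}$ gaps of $\Omega=X\setminus(K+\Gamma)$;
\item $\sum_i\rho_i^{d-1}<\eps$, and $\sum_i\rho_i^s<\infty$ for
every $s>d-2$.
\end{enumerate}
\end{theorem}

In particular, $\Omega$ can have infinitely many gaps. Moreover,
$E^{d/2}$ in~\eqref{eq:weyl} cannot be replaced by any fixed function
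of smaller order:

\begin{corollary}\label{cor:main}
Let $X$, $p$ and $\eps$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item One can choose $K$ such that
$G_\Omega(E)\ge E^{d/2}/(\log E)^2$ for all large $E$.
\item If $\psi>0$ and $\psi(E)\to0$ as $E\to\infty$, then one can
choose $K$ such that
$\limsup_{E\to\infty}G_\Omega(E)/(\psi(E)E^{d/2})=\infty$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1) take $a_n=n^{-3/2}$. For (2) take $a_n=\psi(2^{n+1})^{1/2}$
along a subsequence on which these numbers are summable, and $a_n=0$
otherwise.
\end{proof}

\begin{remark}
The obstacle has one singular point in each cell, where the balls
accumulate. The theorem says nothing about a finite number of smooth
obstacles per cell, and we obtain no lower bound on the lengths of
the gaps. The restriction $d\ge3$ is essential for the proof, which
uses that a segment has capacity zero.
\end{remark}

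Here is the idea of the proof. On $Y\setminus K$ we impose the
Dirichlet condition on $K$, and either the Dirichlet or the Neumann
condition on $\partial Y$. If the two problems have the same number
of eigenvalues below $E$, and neither has the eigenvalue $E$, then
$E$ lies in no band. We call the difference of the two numbers the
\emph{defect}. On average it is $O(E^{(d-1)/2})$, uniformly in $K$.

Now couple a small cavity weakly to the cell. The shift of its lowest
eigenvalue depends on the condition on $\partial Y$. If the defect is
positive, the coupling can be chosen so that this eigenvalue is
\emph{lower} in the Dirichlet case than in the Neumann case. We then
tune the cavity so that $E$ lies between the two values, and the
defect drops by one. Each cavity needs a volume of order $E^{-d/2}$.
A whole gap therefore costs a volume of order $E^{-1/2}$, which is
summable over dyadic energies. Once a gap is open, each further
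cavity splits it in two. Finally, all cavities can be built from
small balls.

\subsection{Previous works}

We refer to~\cite{Kuc} for the history of the Bethe--Sommerfeld
conjecture, and to~\cite{Bor} for its formulation in periodic domains
and for positive results in a strip.

Many constructions give the Laplacian a prescribed \emph{finite}
number of gaps. For waveguides this was done by Nazarov~\cite{Naz};
see also~\cite{CNP}, where one small cavern per period opens a gap.
For the Neumann Laplacian in $\R^d$ with periodic traps it was done
by Khrabustovskyi~\cite{Khr} and by Khrabustovskyi and
Khruslov~\cite{KK}, with control of the positions of the gaps. For
periodic manifolds it was done by Post~\cite{Pos} and by Lled\'o and
Post~\cite{LP}. In that setting, Br\"uning and Sunada~\cite{BS} had
proved an upper bound of the type~\eqref{eq:weyl}. Lled\'o and Post
obtain a lower bound of the same order, but with a metric depending
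on $E$, and they point out that this does not disprove the
Bethe--Sommerfeld conjecture. In Corollary~\ref{cor:main} the
operator is fixed.

Infinitely many gaps are known for other operators. Nazarov and
Taskinen~\cite{NT} obtain them for elastic and piezoelectric
waveguides. Ammari, Gao and Qiu~\cite{AGQ} recently obtained them for
planar divergence form operators with bounded measurable
coefficients, by inserting high gaps one after another. We know of no
earlier example for the Dirichlet Laplacian on a connected domain
which is periodic in all $d\ge3$ directions.

Several ingredients of our proof are classical. Gaps are detected by
Dirichlet--Neumann bracketing in~\cite{Pos,LP,Khr}, where a small
parameter brings the two sets of eigenvalues under control. Here the
cell is fixed and its faces stay wide open. That resonators create
gaps is the principle behind~\cite{SA,Khr,KK}. The duality argument
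in Lemma~\ref{lem:source} is a variant, for a cone, of the proof of
the Runge property by Lax~\cite{Lax} and Malgrange. That many small
balls act as a potential goes back to Marchenko and
Khruslov~\cite{MK}, Rauch and Taylor~\cite{RT} and Cioranescu and
Murat~\cite{CM}; see~\cite{DM} for general measures. We include a
proof, which compares the forms by identification operators built
from harmonic cut-off functions, as in~\cite{AP,KP}. The main new
step is Theorem~\ref{thm:resonator}.

\subsection{Structure of the article}

Section~\ref{sec:tool} introduces the defect and bounds it. In
Section~\ref{sec:ice} we replace potentials and semi-transparent
walls by small balls. The resonators are constructed in
Section~\ref{sec:res}, and Theorem~\ref{thm:main} is proved in
Section~\ref{sec:proof}. An appendix contains the facts on monotone
limits of forms that we use.

%-----------------------------------------------------------------------
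\section{Main tool: the defect of Dirichlet--Neumann bracketing}
\label{sec:tool}
%-----------------------------------------------------------------------

\subsection{Cell problems and their defect}

Functions are real-valued, except in the Floquet decomposition below.
We write $\ip\cdot\cdot$ and $\norm\cdot$ for the inner product and
the norm of $L^2(Y)$, and $\mu(A)$ for the first Dirichlet eigenvalue
of a bounded open set $A$. For a compact set $K\subset Y$ let
\[
  \V^\Neu(K):=\{u\in H^1(Y): u=0\text{ a.e.\ on }K\},\qquad
  \V^\Dir(K):=\V^\Neu(K)\cap H^1_0(Y).
\]
The symbol $\bullet$ stands for $\Dir$ or $\Neu$. Both spaces are
compactly embedded in $L^2(Y)$.

\begin{definition}
A \emph{cell problem} is a pair $M=(K,\nu)$, where $K\subset Y$ is
compact and $\nu\ge0$ is the sum of a bounded density on $Y$ and a
bounded density on a smooth compact hypersurface in $Y$. If $\nu=0$
we write $K$ for $M$. Let
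$\lambda_1^\bullet(M)\le\lambda_2^\bullet(M)\le\dots$ be the
eigenvalues of the form
\[
  \norm{\nabla u}^2+\int u^2\dd\nu,\qquad u\in\V^\bullet(K),
\]
and let $n_M^\bullet(E)$ be the number of those which are less than
$E$. The \emph{defect} is
\[
  \delta_M(E):=n_M^\Neu(E)-n_M^\Dir(E)\ge0.
\]
We call $E$ \emph{regular} for $M$ if it is an eigenvalue for neither
choice of $\bullet$. Two cell problems \emph{agree} on a finite set
$F\subset\R$ if every $E\in F$ is regular for both, with the same
numbers $n^\Dir(E)$ and $n^\Neu(E)$.
\end{definition}

We will often use the following observation. If a sequence of forms
has eigenvalues converging, index by index, to those of a limit form,
and if $E$ is not an eigenvalue of the limit, then eventually $E$ is
not an eigenvalue and the number of eigenvalues below $E$ is that of
the limit.

\subsection{Segments have no effect}

\begin{lemma}\label{lem:dense}
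Let $K$ be a ball configuration and let $Z\subset Y$ be a finite
union of compact segments. Then the functions in $\V^\bullet(K)$
which vanish near $K\cup Z$ are dense in $\V^\bullet(K)$. In
particular, $\V^\Dir(K)=H_0^1(Y\setminus K)$.
\end{lemma}

\begin{proof}
By truncation it suffices to approximate a bounded
$u\in\V^\bullet(K)$. As $d\ge3$, the set $Z\cup\{p\}$ has capacity
zero. So there are Lipschitz functions $0\le\chi_n\le1$, equal to $1$
near this set, with $\chi_n\to0$ in $H^1(\R^d)$. Then
$(1-\chi_n)u\to u$ in $H^1(Y)$. The function $(1-\chi_n)u$ vanishes
near all but finitely many balls of $K$. It has trace zero on the
boundaries of the remaining ones, so it can be cut off near them with
an arbitrarily small error in $H^1(Y)$.
\end{proof}

\subsection{From the cell to the periodic domain}

Let $K$ be a ball configuration. By Floquet theory (see~\cite{Kuc}),
the Dirichlet Laplacian on $\Omega$ is a direct integral over the
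characters $\theta$ of $\Gamma$. The form domain of the fibre is the
closure in $H^1(Y)$ of the functions
$\sum_\gamma\overline{\theta(\gamma)}\,u(\cdot+\gamma)$ with
$u\in C_c^\infty(\Omega)$. The eigenvalues $\lambda_j(\theta)$ of the
fibres are continuous in $\theta$. The range of $\lambda_j$ is the
\emph{$j$-th band}, and the spectrum is the union of the bands.

By Lemma~\ref{lem:dense}, the form domain of each fibre lies between
the complexifications of $\V^\Dir(K)$ and $\V^\Neu(K)$. The min-max
principle gives
\begin{equation}\label{eq:bracket}
  \lambda_j^\Neu(K)\le\lambda_j(\theta)\le\lambda_j^\Dir(K),
\end{equation}
and hence the following criterion.

\begin{proposition}\label{prp:gap}
If $j\ge1$ and
$\lambda_j^\Dir(K)\le\alpha<\beta\le\lambda_{j+1}^\Neu(K)$, then the
$j$-th and the $(j+1)$-th band are separated by a gap containing
$(\alpha,\beta)$.
\end{proposition}

\subsection{A uniform bound on the defect}

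\begin{proposition}\label{prp:defect}
There is $C_0\ge1$, depending only on $Y$, with the following
property. For every compact $K\subset Y$ and every $\Lambda\ge1$
there is an $E\in(\Lambda,2\Lambda)$ which is regular for $K$ and
satisfies
\[
  \delta_K(E)\le C_0\Lambda^{(d-1)/2}.
\]
\end{proposition}

\begin{proof}
Let $H^\bullet\ge0$ be the Dirichlet or Neumann Laplacian on $Y$. Fix
$t\in(0,1]$, and for $s\ge0$ put
\[
  H_s^\bullet:=H^\bullet+s1_K,\qquad
  f(s):=\tr\e^{-tH_s^\Neu}-\tr\e^{-tH_s^\Dir}.
\]
On a bounded Lipschitz domain one has
\[
  \tr\e^{-tH^\bullet}=(4\pi t)^{-d/2}|Y|+O(t^{-(d-1)/2}),
  \qquad t\to0,
\]
for both boundary conditions~\cite{Bro}. Hence
$f(0)\le Ct^{-(d-1)/2}$, where $C$ depends only on $Y$.

Let $k_s^\bullet$ be the integral kernel of $\e^{-tH_s^\bullet/2}$.
The Neumann heat kernel dominates the Dirichlet one, so the Trotter
formula gives $0\le k_s^\Dir\le k_s^\Neu$. Therefore
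\[
  f'(s)=-t\tr\bigl(1_K(\e^{-tH_s^\Neu}-\e^{-tH_s^\Dir})\bigr)
  =-t\int_K\int_Y\bigl((k_s^\Neu)^2-(k_s^\Dir)^2\bigr)\le0 .
\]
As $s\to\infty$, the eigenvalues of $H_s^\bullet$ increase to the
$\lambda_j^\bullet(K)$ by Lemma~\ref{lem:mono}. We conclude that
\[
  t\int_0^\infty\e^{-tE}\delta_K(E)\dd E
  =\lim_{s\to\infty}f(s)\le Ct^{-(d-1)/2}.
\]
Take $t=1/\Lambda$. Then the mean of $\delta_K$ over
$(\Lambda,2\Lambda)$ is at most $\e^2C\Lambda^{(d-1)/2}$. Only
finitely many points of this interval are not regular, and the claim
follows.
\end{proof}

%-----------------------------------------------------------------------
\section{Many small balls as potentials and walls}
\label{sec:ice}
%-----------------------------------------------------------------------

\begin{proposition}\label{prp:ice}
Let $K_0\subset Y$ be compact, let $O\subset Y\setminus K_0$ be open,
and let $A$ be a smooth domain with $\overline A\subset O$. Let
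$t\ge0$, let $b\ge0$ be continuous on $\partial A$, and define $\nu$
by
\[
  \int u^2\dd\nu=t\int_Au^2+\int_{\partial A}b\,u^2 .
\]
Let $F$ be a finite set of regular energies of $(K_0,\nu)$, and let
$s>d-2$ and $\eta>0$. Then there is a finite union $T\subset O$ of
disjoint closed balls, with radii satisfying $\sum\rho^s<\eta$, such
that $K_0\cup T$ and $(K_0,\nu)$ agree on $F$.
\end{proposition}

\begin{proof}
\emph{Reduction to a potential.} Smooth out $t1_A$, and spread $b$
over a thin collar of $\partial A$. This gives $V_n\in C_c(O)$,
$V_n\ge0$, with
\[
  \Bigl|\int V_nu^2-\int u^2\dd\nu\Bigr|\le o(1)\norm u_{H^1}^2,
\]
as one sees by integrating the derivative of $u^2$ along the normals
of $\partial A$. So the eigenvalues converge, and we may assume that
$\nu=V\dd x$ with $0\le V\in C_c(O)$. Write
$\qf q_V(u)=\norm{\nabla u}^2+\int Vu^2$.

\emph{The balls.} Let $h>0$ be small. For $x\in h\Z^d$ with $V(x)>0$
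put $c_x:=V(x)h^d$ and $B_x:=B(x,h/2)\subset O$. Define
$\rho_x\in(0,h/2)$ by
\[
  c_x=\frac{(d-2)|\mathbb S^{d-1}|}{\rho_x^{2-d}-(h/2)^{2-d}},
\]
and let $T_h$ be the union of the balls $\overline B(x,\rho_x)$.
There are $O(h^{-d})$ of them and $\rho_x^{d-2}=O(h^d)$. Hence
$\sum_x\rho_x^s\to0$ as $h\to0$. It remains to show that
\begin{equation}\label{eq:ice}
  \lambda_j^\bullet(K_0\cup T_h)\to\lambda_j^\bullet(K_0,\nu)
  \qquad\text{for every $j$.}
\end{equation}
Let $w_x$ be the continuous function which equals $1$ on
$B(x,\rho_x)$, vanishes outside $B_x$ and is harmonic in between.
Then $\norm{\nabla w_x}^2=c_x$, and $\norm{w_x}^2\le Ch^2c_x$ by the
Poincar\'e inequality. Thus $w:=\sum_xw_x$ tends to $0$ in $L^2$, and
$\nabla w$ tends to $0$ weakly in $L^2$.

\emph{Upper bound.} Let $u$ be a linear combination of the first $j$
eigenfunctions of $\qf q_V$ on $\V^\bullet(K_0)$. It is $C^1$ in $O$.
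The function $Ju:=(1-w)u$ lies in $\V^\bullet(K_0\cup T_h)$ and tends
to $u$ in $L^2$. Moreover, $\norm{w\nabla u}\to0$,
$\ip{u\nabla u}{\nabla w}\to0$, and
\[
  \int u^2|\nabla w|^2=\sum_xc_xu(x)^2+o(1)\to\int Vu^2 .
\]
Hence $\norm{\nabla Ju}^2\to\qf q_V(u)$. Since $u$ ranges over a
space of finite dimension, the min-max principle shows that the upper
limit in~\eqref{eq:ice} is at most $\lambda_j^\bullet(K_0,\nu)$.

\emph{Lower bound.} Let $m_x(u)$ be the mean of $u$ over
$\partial B_x$. On the cube $W_x$ of side $h$ centred at $x$, the
trace and Poincar\'e inequalities and scaling give
$\norm{u-m_x(u)}_{L^2(W_x)}\le Ch\norm{\nabla u}_{L^2(W_x)}$. As $V$
is uniformly continuous, it follows that
\begin{equation}\label{eq:riemann}
  \Bigl|\sum_xc_xm_x(u)^2-\int Vu^2\Bigr|\le o(1)\norm u_{H^1}^2,
  \qquad u\in H^1(Y).
\end{equation}
For $u\in\V^\bullet(K_0\cup T_h)$ put
$J'u:=u+\sum_xm_x(u)w_x\in\V^\bullet(K_0)$. Then $m_x(J'u)=m_x(u)$.
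Green's formula on the annulus gives
$\ip{\nabla u}{\nabla w_x}=-c_xm_x(u)$, and therefore
\[
  \norm{\nabla J'u}^2+\sum_xc_xm_x(J'u)^2=\norm{\nabla u}^2 .
\]
This identity yields $\norm{J'u-u}\le Ch\norm{\nabla u}$. Together
with~\eqref{eq:riemann} it also yields
$\qf q_V(J'u)\le\norm{\nabla u}^2+o(1)\norm u_{H^1}^2$. We apply
these estimates on the span of the first $j$ eigenfunctions of
$K_0\cup T_h$, whose eigenvalues are bounded by the previous step.
The min-max principle gives the lower bound in~\eqref{eq:ice}.
\end{proof}

%-----------------------------------------------------------------------
\section{Resonators}
\label{sec:res}
%-----------------------------------------------------------------------

Each resonator is built in a small cube which has been reserved for
it and which contains a solid ball.

\begin{definition}
Let $K$ be a ball configuration and $E>0$. An \emph{$E$-site} of $K$
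is an open cube $O$ with $\overline O\subset Y\setminus\{p\}$ such
that
\begin{enumerate}
\item $O\cap K$ is a single ball $\overline B$ of $K$, and
$\mu(B)<E$;
\item $O\setminus\overline B$ contains a closed ball $\overline{B'}$
with $\mu(B')<E$.
\end{enumerate}
A \emph{modification of $K$ in $O$} is a ball configuration obtained
by deleting $\overline B$ and adding finitely many disjoint closed
balls contained in $O$. We say that there are \emph{arbitrarily fine}
modifications with some property if, for all $s>d-2$ and $\eta>0$,
there is one whose new radii satisfy $\sum\rho^s<\eta$.
\end{definition}

\subsection{Positive sources which reverse the order of the resolvents}

Fix $E>0$ and put
\[
  Q(u,v):=\ip{\nabla u}{\nabla v}-E\ip uv,\qquad Q(u):=Q(u,u).
\]
The \emph{index} of a quadratic form is the largest dimension of a
subspace on which it is negative definite. The index of $Q$ on
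$\V^\bullet(K)$ is $n_K^\bullet(E)$. If $E$ is regular for a compact
set $K$, then every bounded functional on $\V^\bullet(K)$ equals
$Q(u,\cdot)$ for a unique $u\in\V^\bullet(K)$. In particular, we can
define the resolvent $R_K^\bullet\colon L^2(Y)\to\V^\bullet(K)$ by
\[
  Q(R_K^\bullet h,v)=\ip hv\qquad\text{for all }v\in\V^\bullet(K).
\]
Below the spectrum one has $R_K^\Dir\le R_K^\Neu$. If the defect is
positive, this order can be reversed, even with point sources of one
sign.

\begin{lemma}\label{lem:source}
Let $E$ be regular for a ball configuration $K$, with
$\delta_K(E)\ge1$. Let $\overline{B'}\subset Y\setminus K$ be a ball
with $\mu(B')<E$. Then there are points $x_1,\dots,x_m\in B'$, a
function $\Psi\ge0$ which has compact support in $B'$ and is smooth
away from the $x_i$, and $h\in C_c^\infty(B')$, such that
$(\Delta+E)\Psi=h$ away from the $x_i$ and
\begin{equation}\label{eq:reverse}
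  \ip h{R_K^\Neu h}<\ip h{R_K^\Dir h}.
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
  \Sol:=\{u\in\V^\Neu(K):Q(u,v)=0\text{ for all }v\in\V^\Dir(K)\}.
\]
Its elements solve $(\Delta+E)u=0$ in $Y\setminus K$, so they are
real analytic there. Since $E$ is regular,
$\V^\Neu(K)=\V^\Dir(K)\oplus\Sol$ is a topological direct sum, and it
is orthogonal for $Q$. This has two consequences. First, $Q$ has
index $\delta_K(E)\ge1$ on $\Sol$. Second, every bounded functional
on $\Sol$ equals $Q(z,\cdot)$ for a unique $z\in\Sol$, as one sees by
extending the functional by zero on $\V^\Dir(K)$.

For $x\in B'$, evaluation at $x$ is bounded on $\Sol$ by interior
regularity. Define $z_x\in\Sol$ by $Q(z_x,u)=u(x)$ for $u\in\Sol$. We
claim that the convex cone generated by the $z_x$, $x\in B'$, is
dense in $\Sol$. If not, the Hahn--Banach theorem provides
$u\in\Sol\setminus\{0\}$ with $u(x)=Q(u,z_x)\ge0$ for all $x\in B'$.
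Let $\phi'>0$ be the first Dirichlet eigenfunction of $B'$. By
Green's formula,
\[
  (E-\mu(B'))\int_{B'}u\phi'=\int_{\partial B'}u\,\partial_n\phi'\le0,
\]
where $n$ is the outer normal. As $E>\mu(B')$ and $u\ge0$ on $B'$, we
get $u=0$ on $B'$. Since $Y\setminus K$ is connected, $u=0$, which is
a contradiction.

By the claim, there are distinct $x_i\in B'$ and numbers $c_i>0$ such
that $z:=\sum_{i=1}^mc_iz_{x_i}$ satisfies $Q(z)<0$. Let $\Phi$ be a
real radial fundamental solution of $-\Delta-E$. It is positive near
the origin. Choose $0\le\zeta\in C_c^\infty(\R^d)$, equal to $1$ near
the origin, with support so small that $\zeta\Phi\ge0$ and
$x_i+\supp\zeta\subset B'$ for all $i$. Put
$\Psi:=\sum_ic_i(\zeta\Phi)(\cdot-x_i)$. Then $(\Delta+E)\Psi$ is the
sum of a function $h\in C_c^\infty(B')$ and of point masses $-c_i$ at
the $x_i$. Testing this distribution with $u\in\Sol$, we obtain
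\[
  \ip hu=\sum_ic_iu(x_i)=Q(z,u),\qquad u\in\Sol.
\]
On the other hand, $z':=R_K^\Neu h-R_K^\Dir h$ belongs to $\Sol$, and
$Q(z',u)=\ip hu$ for $u\in\Sol$. Hence $z'=z$, and
$\ip h{z'}=Q(z)<0$. This is~\eqref{eq:reverse}.
\end{proof}

\subsection{Application: lowering the defect}

We now turn the solid ball of a site into a cavity, with thin arms
reaching to the points $x_i$ and with a semi-transparent wall. The
transparency is proportional to $\Psi$. This is why we need
$\Psi\ge0$.

\begin{theorem}\label{thm:resonator}
Let $E$ be regular for a ball configuration $K$, with
$\delta_K(E)\ge1$, and let $O$ be an $E$-site of $K$. Let
$F\subset(0,E)$ be a finite set of regular energies of $K$. Then
there are arbitrarily fine modifications $K'$ of $K$ in $O$ such that
$K'$ and $K$ agree on $F$, the energy $E$ is regular for $K'$, and
\begin{equation}\label{eq:counts}
  n_{K'}^\Dir(E)=n_K^\Dir(E)+1,\qquad n_{K'}^\Neu(E)=n_K^\Neu(E).
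\end{equation}
In particular, $\delta_{K'}(E)=\delta_K(E)-1$.
\end{theorem}

\begin{proof}
Let $B$ and $B'$ be the two balls of the site, put
$K_0:=K\setminus\overline B$, and take $x_i$, $\Psi$ and $h$ from
Lemma~\ref{lem:source}.

\emph{Step 1: the cavity.} Let $Z\subset O$ be the union of the
segments from the centre of $B$ to the $x_i$. The set
$\overline B\cup Z$ is compact and connected. Choose smooth connected
open neighbourhoods $A_n$ of it with $\overline{A_1}\subset O$,
$\overline{A_{n+1}}\subset A_n$ and
$\bigcap_nA_n=\overline B\cup Z$. By Lemma~\ref{lem:dense}, the
spaces $\V^\bullet(K_0\cup\overline{A_n})$ increase and their union
is dense in $\V^\bullet(K)$. By Lemma~\ref{lem:mono}, the eigenvalues
and the resolvents converge. We can thus fix $A=A_n$ such that
$L:=K_0\cup\overline A$ agrees with $K$ on $F\cup\{E\}$ and
\begin{equation}\label{eq:reverse2}
  \ip h{R_L^\Neu h}<\ip h{R_L^\Dir h}.
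\end{equation}

Let $S:=\partial A$, and let $0\le\chi\in C_c^\infty(O)$ be equal to
$1$ on $S$. We replace $\Psi$ by $\Psi+\sigma\chi$ and $h$ by
$h+\sigma(\Delta+E)\chi$, where $\sigma>0$ is so small
that~\eqref{eq:reverse2} persists. All $x_i$ lie in $A$, so
$f:=\Psi|_S$ is now smooth and strictly positive.

Put $\mu:=\mu(A)$. Then $\mu\le\mu(B)<E$. Let $\phi$ be the positive
normalised first Dirichlet eigenfunction of $A$, extended by zero. By
Hopf's lemma, $g:=-\partial_n\phi>0$ on $S$, where $n$ is the outer
normal of $A$. Changing $\Psi$ on a compact subset of $A$, we obtain
$\widehat\Psi\in C_c^\infty(O)$ with
\begin{equation}\label{eq:psihat}
  \widehat\Psi|_S=f,\qquad
  (\Delta+E)\widehat\Psi=h\ \text{ on }Y\setminus A,\qquad
  \ip{\widehat\Psi}\phi=0 .
\end{equation}

\emph{Step 2: the wall.} Let $\tau\in\R$ be a number to be fixed in
Step~3. For small $\kappa>0$ put
\[
  s_\kappa:=\kappa\int_Sfg+\kappa^2\tau>0,
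\]
and consider the cell problem $M_\kappa$ given by the form
\[
  \qf q_\kappa(u):=\norm{\nabla u}^2+(E-\mu+s_\kappa)\int_Au^2
  +\frac1\kappa\int_S\frac gf\,u^2,\qquad u\in\V^\bullet(K_0).
\]
A function in $\V^\bullet(K_0)$ with trace zero on $S$ is the sum of
an element of $\V^\bullet(L)$ and an element of $H_0^1(A)$. So by
Lemma~\ref{lem:mono}, the eigenvalues of $\qf q_\kappa$ converge, as
$\kappa\to0$, to those of a direct sum. One summand is the cell
problem $L$. The other one is the Dirichlet operator $-\Delta+E-\mu$
on $A$, whose spectrum starts at $E$. Hence $M_\kappa$ agrees with
$K$ on $F$ for small $\kappa$.

At the energy $E$ we need a finer limit. Every $u\in\V^\bullet(K_0)$
can be written uniquely as
\[
  u=v+\frac c\kappa\,\phi,\qquad
  v\in\V^\bullet(K_0),\quad\ip v\phi=0,\quad c\in\R.
\]
By Green's formula, $\ip{\nabla v}{\nabla\phi}=-\int_Sgv$. Moreover,
$\qf q_\kappa(\phi)-E=s_\kappa$. Therefore
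\begin{align}
  \qf q_\kappa(u)-E\norm u^2
  &=\qf q_\kappa(v)-E\norm v^2-\frac{2c}\kappa\int_Sgv
    +\frac{c^2}\kappa\int_Sfg+\tau c^2\notag\\
  &=P(v,c)+s_\kappa\int_Av^2+\frac1\kappa\int_S\frac gf\,(v-cf)^2,
  \label{eq:square}
\end{align}
where
\[
  P(v,c):=Q(v)+(E-\mu)\int_Av^2+\tau c^2 .
\]
We regard the right hand side of~\eqref{eq:square} as a form in the
pair $(v,c)$, in the Hilbert space $L^2(Y)\oplus\R$. Its middle term
moves the eigenvalues by at most $s_\kappa$, which tends to $0$. By
Lemma~\ref{lem:mono}, its eigenvalues converge to those of the
restriction $P^\bullet$ of $P$ to the pairs with $v|_S=cf$.

\emph{Step 3: tuning.} By~\eqref{eq:psihat}, these pairs are
parametrised by
\[
  v=c\widehat\Psi+w+y,\qquad
  w\in\V^\bullet(L),\quad y\in H_0^1(A),\quad\ip y\phi=0 .
\]
Put $\qf a(y,y'):=\int_A(\nabla y\cdot\nabla y'-\mu yy')$. Since
$Q(\widehat\Psi,w)=-\ip hw$, we have
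\[
  P(v,c)=Q(w)-2c\ip hw+\qf a(y,y)+2c\,\qf a(\widehat\Psi,y)
  +c^2\bigl(\tau+P(\widehat\Psi,0)\bigr).
\]
As $A$ is connected, $\mu$ is simple, and $\qf a$ is coercive on the
functions $y\in H_0^1(A)$ orthogonal to $\phi$. Let $y_0$ be the
function in this space with $\qf a(y_0,y)=\qf a(\widehat\Psi,y)$ for
all such $y$. Completing the squares, we obtain
\begin{equation}\label{eq:diag}
  P(v,c)=Q(w-cR_L^\bullet h)+\qf a(y+cy_0,y+cy_0)
  +c^2\bigl(\tau+\tau_0-\ip h{R_L^\bullet h}\bigr).
\end{equation}
Here $\tau_0:=P(\widehat\Psi,0)-\qf a(y_0,y_0)$ depends neither on
$\bullet$ nor on $\tau$. By~\eqref{eq:reverse2} we can fix $\tau$
such that
\[
  \ip h{R_L^\Neu h}<\tau+\tau_0<\ip h{R_L^\Dir h}.
\]
The three terms in~\eqref{eq:diag} are forms in independent
variables. The first has trivial kernel and index
$n_L^\bullet(E)=n_K^\bullet(E)$. The second is positive definite. The
third is negative for $\bullet=\Dir$ and positive for
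$\bullet=\Neu$. Hence $P^\Dir$ and $P^\Neu$ have trivial kernels, and
their indices are $n_K^\Dir(E)+1$ and $n_K^\Neu(E)$.

By Step~2, the same is true of the forms~\eqref{eq:square} for small
$\kappa$. The index and the dimension of the kernel do not change
under the linear isomorphism $(v,c)\mapsto u$. So $E$ is regular for
$M_\kappa$, and~\eqref{eq:counts} holds with $M_\kappa$ in place of
$K'$.

\emph{Step 4: small balls.} Fix such a $\kappa$.
Proposition~\ref{prp:ice}, applied to $M_\kappa$ and the set
$F\cup\{E\}$, gives the modifications $K'=K_0\cup T$.
\end{proof}

\subsection{Adding an eigenvalue}

A cavity without arms adds an eigenvalue to both problems. We will
use it to split a gap.

\begin{proposition}\label{prp:split}
Let $E$ be regular for a ball configuration $K$, let $O$ be an
$E$-site of $K$, and let $F\subset(0,E)$ be a finite set of regular
energies of $K$. If $E'>E$ is sufficiently close to $E$, then there
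are arbitrarily fine modifications $K'$ of $K$ in $O$ such that $K'$
and $K$ agree on $F$, the energy $E'$ is regular for $K'$, and
\[
  n_{K'}^\bullet(E')=n_K^\bullet(E)+1,\qquad\bullet=\Dir,\Neu .
\]
\end{proposition}

\begin{proof}
Let $\overline B=O\cap K$. On $\V^\bullet(K\setminus\overline B)$
consider the form
\[
  \norm{\nabla u}^2+(E-\mu(B))\int_Bu^2
  +\frac1\kappa\int_{\partial B}u^2 .
\]
As $\kappa\to0$, its eigenvalues converge to those of the direct sum
of the cell problem $K$ and the Dirichlet operator
$-\Delta+E-\mu(B)$ on $B$. The lowest eigenvalue of the latter is
$E$, and it is simple. If $E'>E$ is close to $E$, it is the only
eigenvalue of the direct sum in $[E,E']$. So for small $\kappa$ the
form has the required properties on $F\cup\{E'\}$, and we apply
Proposition~\ref{prp:ice}.
\end{proof}

%-----------------------------------------------------------------------
\section{Infinitely many gaps}
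\label{sec:proof}
%-----------------------------------------------------------------------

We now prove Theorem~\ref{thm:main}. We may assume that $\eps<1$ and
$\overline B(p,\eps)\subset Y$. Put $\Lambda_n:=2^n$.

\subsection{Reserving the sites}

Adding a solid ball could close a narrow gap which has already been
opened. For this reason we put all solid balls in place at the start.

Let $\ell_n:=c_1\Lambda_n^{-1/2}$, where the constant $c_1$ is so
large that a ball of radius $\ell_n/5$ has first Dirichlet eigenvalue
less than $\Lambda_n$. With $C_0$ from Proposition~\ref{prp:defect},
put
\[
  m_n:=\lceil a_n\Lambda_n^{d/2}\rceil,\qquad
  N_n:=m_n+1+\lceil C_0\Lambda_n^{(d-1)/2}\rceil,\qquad
  v_n:=N_n\ell_n^d .
\]
There are constants $c,C>0$ such that
$c\,\ell_n\le v_n\le C(a_n+2^{-n/2})$. In particular, $\sum_nv_n$
converges. Define $r_n\downarrow0$ by
$|B(p,r_n)|=2\sum_{i\ge n}v_i$. Then the shell
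\[
  \Sigma_n:=\{x:r_{n+1}<|x-p|<r_n\}
\]
has volume $2v_n$. Consider the closed cubes of a grid of mesh
$\ell_n$. Those which meet $\partial\Sigma_n$ have total volume
$O(\ell_n(r_n+\ell_n)^{d-1})=o(v_n)$. So there is $n_0$ such that
$\Sigma_n$ contains $N_n$ of the closed cubes for each $n\ge n_0$. We
call their interiors the \emph{cubes of level $n$}. We take $n_0$ so
large that, in addition, $r_{n_0}<\eps$ and
$\Lambda_{n_0}>\lambda_1^\Dir(\overline B(p,\eps))$.

Each cube of level $n$ contains two disjoint closed balls of radius
$\ell_n/5$. Let $K_{n_0-1}$ consist of $p$ and of one of these two
balls from each cube of each level $n\ge n_0$. This is a ball
configuration. A cube of level $n$ is an $E$-site for every
$E>\Lambda_n$, and it remains one after modifications in other cubes.

\subsection{Opening the gaps}

We modify the configuration once in every cube, one level after
another. Along the way we \emph{record} triples $(j,\alpha,\beta)$
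such that $\alpha$ and $\beta$ are regular and
\begin{equation}\label{eq:record}
  \lambda_j^\Dir<\alpha<\beta<\lambda_{j+1}^\Neu
\end{equation}
for the current configuration. In each modification, $F$ is the
finite set of all $\alpha$ and $\beta$ recorded so far. The old and
the new configuration agree on $F$, so the
inequalities~\eqref{eq:record} are preserved. We choose the $i$-th
modification, counted over all levels, so fine that its new radii
satisfy
\begin{equation}\label{eq:fine}
  \sum\rho^{d-2+1/i}<2^{-i}\eps .
\end{equation}

Let $n\ge n_0$. Suppose that the levels below $n$ have been treated,
that the result is $K_{n-1}$, and that $F\subset(0,\Lambda_n)$. By
Proposition~\ref{prp:defect} there is a regular energy
$E\in(\Lambda_n,\Lambda_{n+1})$ of $K_{n-1}$ with defect
$\delta\le C_0\Lambda_n^{(d-1)/2}$. We apply
Theorem~\ref{thm:resonator} in $\delta$ cubes of level $n$, one after
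another. Afterwards $E$ is regular and $n^\Dir(E)=n^\Neu(E)=:j$. By
the choice of $n_0$ we have $j\ge1$. Choose
$\Lambda_n<\alpha<\beta<E$ such that all points of $[\alpha,E]$ are
regular, and record $(j,\alpha,\beta)$.

At least $m_n+1$ cubes of level $n$ are still unused. We apply
Proposition~\ref{prp:split} in one of them, with
$E'\in(E,\Lambda_{n+1})$. Then $E'$ is regular and both counting
functions equal $j+1$ at $E'$. As before, we record a triple
$(j+1,\alpha',\beta')$ with $E<\alpha'<\beta'<E'$. We repeat this
with $E'$ in place of $E$ until all cubes of level $n$ have been
used, and we call the result $K_n$.

At level $n$ we have thus recorded at least $m_n+2$ triples. Their
indices are consecutive, and their intervals $[\alpha,\beta]$ lie in
$(\Lambda_n,\Lambda_{n+1})$. In particular, the induction can
continue.

\subsection{Passing to the limit}

Let $K$ consist of $p$ and of all balls added in all modifications.
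Each shell contains finitely many of them, so $K$ is a ball
configuration in $B(p,\eps)$. All radii are less than $1$, and
statement~(2) of Theorem~\ref{thm:main} follows from~\eqref{eq:fine}.

The sets $K$ and $K_n$ coincide outside
$D_n:=\overline B(p,r_{n+1})$. Hence the compact sets
$K_n^-:=K\setminus D_n$ and $K_n^+:=K\cup D_n$ satisfy
$K_n^-\subset K_n\subset K_n^+$. The spaces $\V^\Dir(K_n^-)$ decrease
and have intersection $\V^\Dir(K)$. The spaces $\V^\Neu(K_n^+)$
increase, and their union is dense in $\V^\Neu(K)$ by
Lemma~\ref{lem:dense}. A recorded triple $(j,\alpha,\beta)$
satisfies~\eqref{eq:record} for all $K_n$ with $n$ large. By
Lemma~\ref{lem:mono} and the min-max principle,
\[
  \lambda_j^\Dir(K)=\lim_{n\to\infty}\lambda_j^\Dir(K_n^-)\le\alpha,
  \qquad
  \lambda_{j+1}^\Neu(K)=\lim_{n\to\infty}\lambda_{j+1}^\Neu(K_n^+)
  \ge\beta .
\]
By Proposition~\ref{prp:gap}, the $j$-th and the $(j+1)$-th band of
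$\Omega$ are separated by a gap containing $(\alpha,\beta)$.

Different indices $j$ give different gaps, because a band lies
between them. So at least $m_n+2$ gaps meet
$(\Lambda_n,\Lambda_{n+1})$, and all but at most two of them are
contained in this interval. Since $m_n\ge a_n2^{nd/2}$, this proves
statement~(1), and Theorem~\ref{thm:main} follows. \qed

\appendix
%-----------------------------------------------------------------------
\section{Monotone limits of forms}
%-----------------------------------------------------------------------

The following facts are standard. Let $\qf q$ be a closed form,
bounded from below, whose domain $\V$ is compactly embedded in a
Hilbert space $\mathcal H$. We do not assume that $\V$ is dense.
Eigenvalues are defined by the min-max principle, and resolvents are
extended by zero on the orthogonal complement of the form domain. In
our applications all form domains have infinite dimension.

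\begin{lemma}\label{lem:mono}
Assume that the forms $\qf q_n$ and the closed subspace
$\V_\infty\subset\V$ are of one of the following two types.
\begin{enumerate}
\item The form $\qf q_n$ is the restriction of $\qf q$ to a closed
subspace $\V_n\subset\V$. Either the $\V_n$ increase and their union
is dense in $\V_\infty$, or they decrease and their intersection is
$\V_\infty$.
\item We have $\qf q_n=\qf q+s_n\qf p$, where $0\le s_n\to\infty$ and
$\qf p\ge0$ is a bounded form on $\V$, and
$\V_\infty=\{u\in\V:\qf p(u)=0\}$.
\end{enumerate}
Then, for each $j$, the $j$-th eigenvalue of $\qf q_n$ converges to
that of $\qf q|_{\V_\infty}$. If $E$ is not an eigenvalue of
$\qf q|_{\V_\infty}$, then the resolvents at $E$ converge in the
operator norm of $\mathcal H$.
\end{lemma}

\begin{proof}
After adding a constant we may assume $\qf q\ge1$, and we use $\qf q$
as the inner product of $\V$. Let $\iota\colon\V\to\mathcal H$ be the
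embedding. The resolvent of $\qf q_n$ at $0$ is
$T_n=\iota\Pi_n\iota^*$. In case~(1), $\Pi_n$ is the orthogonal
projection onto $\V_n$. In case~(2), $\Pi_n=(1+s_nW)^{-1}$, where
$W\ge0$ represents $\qf p$ on $\V$. In both cases $\Pi_n$ converges
strongly to the orthogonal projection onto $\V_\infty$. As $\iota$ is
compact, $T_n$ converges in norm to the corresponding operator for
$\qf q|_{\V_\infty}$. This gives the convergence of the eigenvalues,
and also that of the resolvents $T_n(1-ET_n)^{-1}$.
\end{proof}

\end{document}
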